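\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\Filt}{\mathbf{Filt}}
\newcommand{\Norm}{\mathbf{Norm}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\Ch}{{\mathrm X}^*}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
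\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nex}[thm]{Non-example}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Equivariant vector bundles on varieties of arbitrary complexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we classify equivariant vector bundles on an arbitrary normal variety $X$ with an action of a connected reductive group $G$, in terms of their restrictions to a dense open subset. When $X$ has an open orbit $G/H$, a bundle is described by a representation of $H$ and one filtration-like object for each boundary divisor. The subgroup $H$ need not be spherical, and $X$ need not be toroidal or smooth.

The model for such results is Klyachko's theorem on toric varieties \cite{Klyachko}. It was extended to group compactifications by Kato \cite{Kato}, and to neutralizable toroidal spherical varieties by Asok and Parson \cite{AP}, who express the extra constraint coming from $G$ as a transversality condition. Torus actions of complexity one are treated in \cite{IS} and \cite{DGKM}. Our second ingredient is the theory of Luna and Vust \cite{LV}, which describes all normal $G$-varieties over the field $F$ of rational invariants of a Borel subgroup. Over $F$, filtrations become norms, and the transversality condition of Asok and Parson becomes a differential condition, of the kind imposed by Griffiths on a varying Hodge filtration.

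The smallest non-spherical example already shows this. Let $k$ be an algebraically closed field of characteristic $0$, and let $G=\mathrm{PGL}_2$ act by \emph{left} multiplication on the projective space $X=\PP^3$ of $2\times2$ matrices. Let $\Filt(\PP^1)$ be the category of pairs $(V,F^\bullet)$, where $V$ is a finite-dimensional $k$-vector space and $F^\bullet$ is a finite decreasing filtration of $V\otimes\OO_{\PP^1}$ by subbundles. Morphisms are $k$-linear maps that preserve the filtrations.

\begin{thm}\label{thm:example}
There is an equivalence between
\begin{itemize}
\item the category $\Vect^G(\PP^3)$ of $G$-equivariant vector bundles on $\PP^3$, and
\item the full subcategory of $\Filt(\PP^1)$ defined by the condition
\begin{itemize}
\item[{\bf(C)}] $d(F^i)\subset F^{i-1}\otimes\Omega^1_{\PP^1}$ for all $i$.
\end{itemize}
\end{itemize}
\end{thm}

\subsubsection*{Overview}
Section \ref{s:lattices} collects the descent statements that we need, and Section \ref{s:example} proves Theorem \ref{thm:example}. The general classification is Theorem \ref{thm:main}, in Section \ref{s:general}. Corollary \ref{cor:adapted} identifies a class of orbits at which its compatibility condition reduces to Klyachko's. Section \ref{s:remarks} contains examples. There we also construct a canonical extension of every homogeneous bundle on an adjoint symmetric space to the wonderful compactification (Theorem \ref{thm:kostant}). Kostant asked for such an extension, and Kato \cite{Kato} found one in the group case.

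\section{Lattices, slices, and descent}\label{s:lattices}
Throughout, $k$ is algebraically closed of characteristic $0$, the group $G$ is connected and reductive, and $X$ is an irreducible normal $G$-variety with function field $K$. Lie algebras are denoted by gothic letters. We fix a smooth, nonempty, $G$-stable open subset $X^o$, and we write $\partial$ for the finite set of prime divisors of $X$ that do not meet $X^o$. If $X$ has an open orbit $G/H$, we take $X^o=G/H$, so that $\Vect^G(X^o)=\Rep(H)$.

The group acts on sections of an equivariant bundle by $(gm)(x)=g\cdot m(g^{-1}x)$. Differentiating gives an action of $\g$ on local and on rational sections.

\begin{defn}
An \emph{invariant valuation} $v$ is the order of vanishing along a $G$-stable prime divisor in a normal $G$-variety with function field $K$. Its valuation ring is $\OO_v$. For $E^o\in\Vect^G(X^o)$, a \emph{lattice at $v$} is the $\OO_v$-span $\M$ of a $K$-basis of the rational sections of $E^o$. We write $\ord_\M$ for the corresponding order of vanishing.
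\end{defn}

Every fractional ideal of $\OO_v$ is $\g$-stable. In other words, $v(\xi f)\geq v(f)$ for $\xi\in\g$ and $f\in K$.

\begin{prop}\label{prop:lattices}
The category of equivariant reflexive sheaves on $X$ that are locally free on $X^o$ is equivalent to the category of bundles $E^o\in\Vect^G(X^o)$ equipped with a $\g$-stable lattice $\M_D$ at each $D\in\partial$.
\end{prop}

\begin{proof}
A reflexive sheaf on a normal variety is the intersection of its stalks in codimension one, so the functor is fully faithful.

Given $E^o$ and the $\M_D$, let $E$ be the sheaf of rational sections that are regular on $X^o$ and lie in $\M_D$ along each $D$. The bundle $E^o$ has an equivariant coherent extension $E'$ to $X$ \cite{Thomason}, which we may take to be reflexive. After twisting $E'$ by a multiple of the boundary, we have $E\subset E'$. Thus $E$ is coherent, reflexive, and $\g$-stable.

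It remains to see that $E$ is $G$-stable. Let $a,p:G\times X\to X$ be the action and the projection, and consider
\[
\varphi: a^*E\longrightarrow a^*E'\cong p^*E'\longrightarrow p^*(E'/E).
\]
The Taylor coefficients of $\varphi$ along $\{1\}\times X$ are given by the action of the enveloping algebra of $\g$, so they vanish. By Krull's theorem, $\varphi$ vanishes near $\{1\}\times X$. Every associated point of $p^*(E'/E)$ has closure of the form $G\times S$, which meets $\{1\}\times X$. Hence $\varphi=0$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $U$ be a connected linear algebraic group and $N$ a $k$-vector space. Let $U$ act on $k[U]\otimes N$ by left translation on the first factor. Every $\uu$-stable $k[U]$-submodule is of the form $k[U]\otimes N'$ with $N'\subset N$.
\end{lem}

\begin{proof}
The action is rational, so the submodule is $U$-stable. Now apply descent along the $U$-torsor $U\to\operatorname{Spec}k$.
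\end{proof}

\begin{defn}
A \emph{slice} consists of a unipotent subgroup $U\subset G$, a torus $A\subset G$ normalizing $U$, and an $A$-stable locally closed subvariety $Z\subset X^o$. We require that the action map $U\times Z\to X^o$ be an open immersion and that $A$ act on $Z$ with finite kernel.
\end{defn}

\begin{notation}\label{not:slice}
Fix a slice, and regard $k[U]$ and $k(Z)$ as subrings of $K$. Put $F=k(Z)^A$. The weights of the $A$-eigenfunctions in $k(Z)$ form a subgroup $\Lambda$ of finite index in the character group $\Ch(A)$. Choose eigenfunctions $e^\lambda$, for $\lambda\in\Lambda$, with $e^\lambda e^\mu=e^{\lambda+\mu}$. Then $k(Z)$ is the fraction field of $F[\Lambda]=\bigoplus Fe^\lambda$.

For $E^o\in\Vect^G(X^o)$, let $M_\chi$ be the space of $U$-invariant rational sections of $A$-weight $\chi$, and put $M=\bigoplus_{\chi\in\Ch(A)}M_\chi$. We call the elements of the spaces $M_\chi$ \emph{homogeneous}.
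\end{notation}

Restriction identifies the $U$-invariant rational sections of $E^o$ with the rational sections of $E^o|_Z$. The latter are spanned over $k(Z)$ by $A$-eigenvectors, because $Z$ has an $A$-stable affine open subset. It follows that $M$ is a free graded $F[\Lambda]$-module of rank equal to that of $E^o$, and that $k[U]\otimes M$ spans the rational sections of $E^o$ over $K$.

For $\xi\in\g$ and $m\in M$, let $\nabla_\xi m$ be the $U$-invariant section that agrees with $\xi m$ on $Z$. If $\xi$ has $A$-weight $\alpha$, then $\nabla_\xi M_\chi\subset M_{\chi+\alpha}$. Choose a basis $\xi_i$ of $\g$ and write $\Ad(u^{-1})\xi=\sum_i g_i(u)\xi_i$ with $g_i\in k[U]$. Since $m$ is $U$-invariant, we have
\begin{equation}\label{eq:action}
\xi m=\sum_i g_i\otimes\nabla_{\xi_i}m\ \in\ k[U]\otimes M.
\end{equation}

\begin{prop}\label{prop:slice}
Let $v$ be an invariant valuation with $k[U]\subset\OO_v$.
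\begin{itemize}
\item[(i)] Every nonzero element of $K$ is a unit of $\OO_v$ times a function $fe^\lambda$ with $f\in F$.
\item[(ii)] A lattice $\M$ at $v$ is $\g$-stable if and only if it has a homogeneous basis and
\[
\ord_\M(\nabla_\xi m)\geq\ord_\M(m)
\]
for all $\xi\in\g$ and all homogeneous $m$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\M$ be $\g$-stable. Its intersection with $k[U]\otimes M$ is a $\uu$-stable $k[U]$-module, and its intersection with $M$ is $\aaa$-stable, hence graded. Lemma \ref{lem:descent} gives
\begin{equation}\label{eq:gauss}
\M\cap(k[U]\otimes M)=k[U]\otimes\bigoplus_\chi(\M\cap M_\chi).
\end{equation}

Apply this first to the fractional ideals of $\OO_v$. It shows that the valuation of a nonzero element of $k[U]\otimes F[\Lambda]$ is the least valuation of its components $fe^\lambda$ with respect to a basis of $k[U]$. This ring has fraction field $K$, so (i) follows.

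By (i), every element of $\M$ is a unit multiple of an element of $k[U]\otimes M$. Then \eqref{eq:gauss} shows that $\M$ is spanned by homogeneous elements, and Nakayama's lemma extracts a basis. The inequality follows from \eqref{eq:action} and from \eqref{eq:gauss} applied to the lattices $f\M$ with $f\in K^\times$.

Conversely, suppose that $\M$ has a homogeneous basis and that the inequality holds. By \eqref{eq:action}, $\g$ maps the basis into $\M$. Since $\g$ preserves $\OO_v$, it preserves $\M$.
\end{proof}

\section{Local structure in the example}\label{s:example}
In this section $G=\mathrm{PGL}_2$ and $X=\PP^3$. The open orbit is $X^o=G$, and $\partial$ consists of the quadric $D$ of singular matrices. An equivariant bundle on $G$ has the form $V\otimes\OO$, with $G$ acting trivially on $V$.

\subsubsection*{Simplification: slicing}
Consider the affine chart with coordinates $(u,t,z)$ given by
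\[
\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}t&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\z&1\end{pmatrix}
=\begin{pmatrix}t+uz&u\\z&1\end{pmatrix}.
\]
In this chart $D$ is given by $t=0$. Let $U$ be the upper unipotent subgroup, $A$ the diagonal torus, and $Z=\{u=0,\ t\neq0\}$. These form a slice with $F=k(z)$ and $k[U]=k[u]$. The homogeneous sections are the $wt^n$ with $w\in V\otimes k(z)$.

Left multiplication by the lower unipotent subgroup has vector field
\[
-u^2\partial_u-2ut\partial_t+t\partial_z .
\]
The corresponding operator $\nabla$ is therefore $t\partial_z$, up to sign. For $\xi\in\uu$ the operator $\nabla_\xi$ is zero, and for $\xi\in\aaa$ it is a scalar on each $M_\chi$.

\subsubsection*{Concretizing: filtrations}
\begin{proof}[Proof of Theorem \ref{thm:example}]
A lattice $\M$ at $D$ with a homogeneous basis amounts to a finite decreasing filtration of $V\otimes k(z)$, namely
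\[
F^i=\{w: wt^{-i}\in\M\}.
\]
Subspaces of $V\otimes k(z)$ correspond to subbundles of $V\otimes\OO_{\PP^1}$. Since $t\partial_z(wt^{-i})=(\partial_zw)t^{-(i-1)}$, Proposition \ref{prop:slice} says that $\M$ is $\g$-stable exactly when {\bf(C)} holds.

By Proposition \ref{prop:lattices}, the filtrations satisfying {\bf(C)} classify equivariant reflexive sheaves. A reflexive sheaf on a smooth threefold is locally free outside a finite set. Here that set is $G$-stable, and $G$ has no fixed point, so it is empty.
\end{proof}

\section{A generalization to all normal $G$-varieties}\label{s:general}
We return to an arbitrary normal $G$-variety $X$, and we fix a Borel subgroup $B$.

\subsubsection*{Simplification}
\paragraph*{Slicing.}
We use the local structure theorem in the form proved by Knop \cite[\S2]{Knop}; see also \cite[\S4]{Timashev}. It provides a $G$-linearized line bundle on $X^o$ and a $B$-eigensection $s$ with the following properties. Let $P\supset B$ be the stabilizer of the line $ks$, and let $U$ be its unipotent radical. The map
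\[
\psi:\{s\neq0\}\longrightarrow\g^*,\qquad \psi(x)(\xi)=(\xi s/s)(x),
\]
is $P$-equivariant, and its image is an affine subspace on which $U$ acts simply transitively. A fiber $Z$ of $\psi$ is stable under a Levi factor $L$ of $P$, the map $U\times Z\to\{s\neq0\}$ is an isomorphism, and the derived group of $L$ acts trivially on $Z$.

Let $L_0$ be the kernel of the action of $L$ on $Z$. Choose a central torus $A\subset L$ that maps isogenously onto $L/L_0$. Then $(U,A,Z)$ is a slice, and we adopt Notation \ref{not:slice}. The field $F$ is $K^B$, whose transcendence degree is the \emph{complexity} of $X$. Every $B$-eigenvector among the rational sections of $E^o$ is homogeneous.

\begin{lem}\label{lem:bounded}
Every invariant valuation $v$ satisfies $k[U]\subset\OO_v$.
\end{lem}

\begin{proof}
The algebra $k[U]$ is generated by the functions $\xi s/s$. Extend the line bundle to an equivariant reflexive sheaf on a model on which $v$ is a divisor, and let $s_0$ be a generator at $v$. Then $\xi s_0/s_0\in\OO_v$. Writing $s=fs_0$, we get $\xi s/s=\xi f/f+\xi s_0/s_0\in\OO_v$.
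\end{proof}

Thus one slice serves for all invariant valuations, whether or not it extends over the boundary of $X$.

\paragraph*{Removing the torus.}
For $E^o\in\Vect^G(X^o)$ of rank $r$, put
\[
W=M\Big/\sum_{\lambda\in\Lambda}(e^\lambda-1)M .
\]
This is an $r$-dimensional $F$-vector space, graded by the finite group $\Ch(A)/\Lambda$. The projection $M_\chi\to W_{[\chi]}$ is bijective. We write $w[\chi]$ for the element of $M_\chi$ that maps to $w$.

For $\xi\in\g$, the function $c_\xi(\lambda)=e^{-\lambda}\nabla_\xi e^\lambda$ is additive in $\lambda$, so it extends $\Q$-linearly to $\Ch(A)$. The operator on $M$ given on $M_\chi$ by $\nabla_\xi-c_\xi(\chi)$ commutes with every $e^\lambda$. It therefore induces a first-order differential operator
\[
\delta_\xi:W\longrightarrow W .
\]
If $\xi$ has $A$-weight $\alpha$, then
\begin{equation}\label{eq:delta}
(\delta_\xi w)[\chi+\alpha]=\nabla_\xi(w[\chi])-c_\xi(\chi)\,w[\chi].
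\end{equation}
The operator $\delta_\xi$ vanishes for $\xi\in\uu+\aaa$. Both $W$ and the $\delta_\xi$ depend only on $E^o$.

\subsubsection*{Concretization}
A $\Z$-valued valuation $v$ of $K$ restricts to a valuation of $F$, possibly trivial. It also defines a linear form $\ell_v:\Ch(A)\to\Q$ by $\ell_v(\lambda)=v(e^\lambda)$. These are the data by which Luna and Vust record invariant valuations and $B$-stable divisors. For a prime divisor $D$ we write $\ell_D$ for the linear form of its valuation.

\begin{defn}
An \emph{admissible norm} on $W$ at $v$ is a function $\nu:W\to\Q\cup\{\infty\}$ of the form
\[
\nu\Big(\sum_j f_jw_j\Big)=\min_j\big(v(f_j)+a_j\big)\qquad(f_j\in F),
\]
where the vectors $w_j\in W_{[\chi_j]}$ form a basis and $a_j+\ell_v(\chi_j)\in\Z$.
\end{defn}

If $v$ is trivial on $F$, such a norm is a decreasing filtration of $W$ with rational jumps. Otherwise it is a weighted chain of lattices.

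\begin{prop}\label{prop:norms}
Let $v$ be an invariant valuation. The formula
\begin{equation}\label{eq:order}
\ord_\M(w[\chi])=\nu(w)+\ell_v(\chi)
\end{equation}
defines a bijection between the $\g$-stable lattices $\M$ at $v$ and the admissible norms $\nu$ at $v$ that satisfy
\begin{itemize}
\item[{\bf(C)}] $\nu(\delta_\xi w)\geq\nu(w)-\ell_v(\alpha)$ for all $w\in W$ and all $\xi\in\g$ of $A$-weight $\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
To a lattice with homogeneous basis $w_j[\chi_j]$, attach the norm with basis $w_j$ and $a_j=-\ell_v(\chi_j)$. If $w=\sum f_jw_j$ lies in $W_{[\chi]}$, then
\[
w[\chi]=\sum_j f_je^{\chi-\chi_j}\,w_j[\chi_j],
\]
where only the indices with $\chi_j\equiv\chi\bmod\Lambda$ occur. This gives \eqref{eq:order}, which shows that the lattice and the norm determine each other.

By Proposition \ref{prop:slice}(i), every integer has the form $v(f)+\ell_v(\lambda)$. So in any admissible norm we can rescale the $w_j$ and change the $\chi_j$ by elements of $\Lambda$ to arrange that $a_j+\ell_v(\chi_j)=0$. Thus every admissible norm arises.

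Proposition \ref{prop:slice}(ii), applied to the lattice $\OO_v$, gives $c_\xi(\chi)\in\OO_v$. By \eqref{eq:delta} and \eqref{eq:order}, the inequality in that proposition is then equivalent to {\bf(C)} for $w$ in a single graded piece of $W$. This implies {\bf(C)} for all $w$, because the norm of a vector is the least norm of its graded components.
\end{proof}

\begin{notation}
Let $\Norm^G(X)$ be the category whose objects are bundles $E^o\in\Vect^G(X^o)$ with an admissible norm $\nu_D$ on $W$ for each $D\in\partial$. Its morphisms are the morphisms of bundles that do not decrease any of the norms.

For a $B$-stable prime divisor $D$ of $X$ and $w\in W_{[\chi]}$, put
\[
o_D(w,\chi)=\nu_D(w)+\ell_D(\chi).
\]
If $D\in\partial$, then $\nu_D$ is the given norm. If $D$ meets $X^o$, we define $\nu_D(w)$ by requiring $o_D(w,\chi)$ to be the order of $w[\chi]$ along $D$; this is determined by $E^o$. We use the same notation for $\det W=\bigwedge^rW$, with the induced norms.
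\end{notation}

It remains to say when the resulting sheaf is locally free. For a closed orbit $Y\subset X\setminus X^o$, let $\mathcal D_Y$ be the set of $B$-stable prime divisors that contain $Y$, and put
\[
\Pi_Y=\{(w,\chi): w\in W_{[\chi]},\ o_D(w,\chi)\geq0\text{ for all }D\in\mathcal D_Y\}.
\]
Let $\Pi_Y^+$ be the smallest set of pairs that contains $\Pi_Y$ and is stable under the operations $(w,\chi)\mapsto(\delta_\xi w,\chi+\alpha)$, for $\xi$ of weight $\alpha$. Finally, choose one invariant valuation $v_Y$ with center $Y$. For instance, take a divisor dominating $Y$ in the normalized blow-up of $Y$.

\begin{thm}\label{thm:main}
Let $X$ be any normal $G$-variety. The functor
\[
\Phi:\Vect^G(X)\longrightarrow\Norm^G(X),
\]
which restricts a bundle to $X^o$ and records the norms of its stalks along the boundary divisors, is fully faithful. An object of rank $r$ lies in its essential image if and only if each $\nu_D$ with $D\in\partial$ satisfies {\bf(C)}, and each closed orbit $Y\subset X\setminus X^o$ satisfies the following condition.
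\begin{itemize}
\item[{\bf(K)}] There is a pair $(w_0,\chi_0)$, with $0\neq w_0\in(\det W)_{[\chi_0]}$ and $o_D(w_0,\chi_0)=0$ for all $D\in\mathcal D_Y$, and there are pairs $(w_1,\chi_1),\dots,(w_r,\chi_r)$ in $\Pi_Y^+$, such that
\[
v_Y\Big(\frac{w_1\wedge\dots\wedge w_r}{w_0}\Big)+\ell_{v_Y}(\chi_1+\dots+\chi_r-\chi_0)=0 .
\]
\end{itemize}
The objects that satisfy {\bf(C)} alone correspond in the same way to the equivariant reflexive sheaves that are locally free on $X^o$.
\end{thm}

\begin{proof}
Full faithfulness and the last assertion follow from Propositions \ref{prop:lattices} and \ref{prop:norms}. Let $E$ be the reflexive sheaf attached to an object satisfying {\bf(C)}. The locus where $E$ is not locally free is closed and $G$-stable, so it is either empty or contains a closed orbit. Fix a closed orbit $Y\subset X\setminus X^o$. Write $\OO_Y$ and $E_Y$ for the stalks of $\OO_X$ and $E$ at its generic point, and put $v=v_Y$. We must show that $E_Y$ is free if and only if {\bf(K)} holds. We identify a pair $(w,\chi)$ with the section $w[\chi]$.

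\vskip5pt\noindent{\em Step 1. The homogeneous elements of $E_Y$ are exactly the elements of $\Pi_Y$.}
A homogeneous section $m$ is $U$-invariant and is an $A$-eigenvector. The group $L_0$ acts fiberwise on $E^o|_Z$, so it acts locally finitely on $M$. As $P=UAL_0$, the $P$-translates of $m$ span a finite-dimensional $k$-vector space. The finitely many polar divisors of this space are permuted by the connected group $B$, so they are $B$-stable. Since $E$ is reflexive, $m$ lies in $E_Y$ if and only if it has no pole along any $D\in\mathcal D_Y$.

The same argument applies to the reflexive sheaf $\det E$ and to its dual. Hence the first requirement in {\bf(K)} says exactly that $w_0[\chi_0]$ is a free generator of $(\det E)_Y$.

\vskip5pt\noindent{\em Step 2. The module $E_Y$ is the smallest $\g$-stable $\OO_Y$-module that contains $\Pi_Y$.}
By Sumihiro's theorem \cite{Sumihiro}, $Y$ has a $G$-stable open neighborhood with an ample $G$-linearized line bundle $\mathcal A$. Replacing $\mathcal A$ by a power, we may assume that $\mathcal A$, $E\otimes\mathcal A$ and $\det E\otimes\mathcal A$ are globally generated there. Their spaces of sections are semisimple rational $G$-modules, so they are generated under $\g$ by $B$-eigenvectors. In particular, some $B$-eigensection $s_1$ of $\mathcal A$ does not vanish identically on $Y$.

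Let $N$ be a $\g$-stable $\OO_Y$-module that contains $\Pi_Y$. Consider the sections $\sigma$ of $E\otimes\mathcal A$ with $\sigma/s_1\in N$. They include all $B$-eigenvectors, by Step 1. They form a $\g$-stable space, because
\[
\frac{\xi\sigma}{s_1}=\xi\Big(\frac{\sigma}{s_1}\Big)+\frac{\xi s_1}{s_1}\cdot\frac{\sigma}{s_1}.
\]
So they include all sections, and $N\supset E_Y$.

Similarly, if $(\det E)_Y$ is free, then some $B$-eigensection of $\det E\otimes\mathcal A$ does not vanish identically on $Y$. Dividing by $s_1$, we find a homogeneous generator of $(\det E)_Y$.

\vskip5pt\noindent{\em Step 3. The lattice $\M=\OO_vE_Y$ is spanned by $\Pi_Y^+$.}
The lattice $\M$ is $\g$-stable and contains $\Pi_Y$. By Proposition \ref{prop:norms} it contains $\Pi_Y^+$. Conversely, the $\OO_v$-span of $\Pi_Y^+$ is $\g$-stable, by \eqref{eq:action}, \eqref{eq:delta}, Lemma \ref{lem:bounded}, and the fact that $c_\xi(\chi)\in\OO_v$. By Step 2 it contains $E_Y$.

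\vskip5pt\noindent{\em Step 4. Conclusion.}
Put $m_j=w_j[\chi_j]$. The left side of the equation in {\bf(K)} is $v(m_1\wedge\dots\wedge m_r/m_0)$.

Suppose that $E_Y$ is free. By Step 2 we can choose a homogeneous generator $m_0$ of $(\det E)_Y$, and it also generates $\det\M$. By Step 3 we can choose a basis $m_1,\dots,m_r$ of $\M$ in $\Pi_Y^+$. Then {\bf(K)} holds.

Conversely, suppose that {\bf(K)} holds. The image of $\bigwedge^rE_Y$ in $(\det E)_Y=\OO_Ym_0$ is $Im_0$ for some ideal $I\subset\OO_Y$, and $\det\M=I\OO_vm_0$. By Step 3 the $m_j$ lie in $\M$, so the equation gives $I\OO_v=\OO_v$. Since $v$ has center $Y$, it follows that $I=\OO_Y$. Hence there are $r$ elements of $E_Y$ whose exterior product generates $(\det E)_Y$. They define a map $\OO_Y^r\to E_Y$ of reflexive modules that is an isomorphism in codimension one, and therefore an isomorphism.
\end{proof}

Call a closed orbit $Y\subset X\setminus X^o$ \emph{adapted} if $k[U]\subset\OO_{X,Y}$. By Lemma \ref{lem:bounded}, this holds whenever $Y$ is not contained in the closure of $\{s=0\}$. In particular, it holds for all such orbits in a toroidal spherical variety.

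\begin{cor}\label{cor:adapted}
Assume {\bf(C)}. At an adapted orbit $Y$, condition {\bf(K)} is equivalent to the following.
\begin{itemize}
\item[{\bf(K$'$)}] There are pairs $(w_j,\chi_j)\in\Pi_Y$ such that the $w_j$ form a basis of $W$ and
\[
o_D\big(w_1\wedge\dots\wedge w_r,\ \chi_1+\dots+\chi_r\big)=0\qquad\text{for all }D\in\mathcal D_Y .
\]
\end{itemize}
For a boundary divisor $D\supset Y$ these requirements say that
\[
\nu_D\Big(\sum_jf_jw_j\Big)=\min_j\big(\ord_D(f_j)-\ell_D(\chi_j)\big).
\]
\end{cor}

\begin{proof}
If {\bf(K$'$)} holds, then {\bf(K)} holds with $w_0=w_1\wedge\dots\wedge w_r$.

Conversely, since $k[U]\subset\OO_{X,Y}$, the proof of \eqref{eq:gauss} applies to $E_Y$ in place of $\M$. Together with \eqref{eq:action}, it shows that the $\OO_{X,Y}$-span of $\Pi_Y$ is $\g$-stable. By Step 2 this span is $E_Y$. If $E_Y$ is free, it therefore has a basis in $\Pi_Y$, which satisfies {\bf(K$'$)}. The last formula says that the $w_j[\chi_j]$ form a basis of the lattice at $D$.
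\end{proof}

\begin{rem}
The argument of Step 1 also computes global sections:
\[
H^0(X,E)^U=\bigoplus_{\chi\in\Ch(A)}\{w\in W_{[\chi]}: o_D(w,\chi)\geq0\text{ for all $B$-stable prime divisors }D\}.
\]
This $L$-module determines the $G$-module $H^0(X,E)$.
\end{rem}

\section{Final Remarks}\label{s:remarks}
We end by comparing Theorem \ref{thm:main} with the earlier classifications and by giving the application announced in the introduction. The theorem has two limitations. If $X$ has no open orbit, it takes the category $\Vect^G(X^o)$ as given; this cannot be avoided, since $G$ may be trivial. Also, the proof uses characteristic $0$ throughout.

\begin{ex}[Spherical varieties]
Let $X$ be spherical, so that $F=k$. Let $x\in Z$ be the point at which all the $e^\lambda$ equal $1$, and let $H$ be its stabilizer. Then $W$ is the fiber of $E^o$ at $x$, with its representation $\rho$ of $H$. We have $\g=\h\oplus\aaa\oplus\uu$, and $\delta_\xi=d\rho(\eta)$, where $\eta$ is the component of $\xi$ in $\h$. Thus {\bf(C)} is a transversality condition on filtrations of $W$, as in \cite{AP}. If $X$ is toroidal, {\bf(K$'$)} is Klyachko's condition. The finite grading of $W$ prescribes the fractional parts of the jumps, and this replaces the neutralizability hypothesis. A modification of the Rees construction for this purpose is suggested at the end of \cite{AP}.
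\end{ex}

\begin{ex}[Complexity one]
Here $F$ is the function field of a curve. Each norm is either a filtration of $W$ or a weighted chain of lattices at a point of the curve. If $G$ is a torus, all the $\delta_\xi$ vanish, and one obtains data of the kind used in \cite{IS} and \cite{DGKM}. For general $G$, condition {\bf(C)} bounds the poles of the differential operators $\delta_\xi$ with respect to these lattices.
\end{ex}

\begin{ex}[One-sided group compactifications]
Let $G$ be adjoint, with simple roots $\alpha_1,\dots,\alpha_n$, and let $G$ act by left translation on its wonderful compactification. The big cell is $U\times\Aff^n\times U^-$, where $U$ and $U^-$ are opposite maximal unipotent subgroups. Here $F=k(U^-)$ is the function field of the flag variety. A root vector of weight $-\alpha$ acts on $W=V\otimes F$ by the corresponding right-invariant vector field $\partial_\alpha$ on $U^-$, up to sign.

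An equivariant bundle is therefore a vector space $V$ with $n$ filtrations $F_i^\bullet$ of the trivial bundle $V\otimes\OO$ on the flag variety. By Corollary \ref{cor:adapted}, applied to the big cell and its right translates, these filtrations must be simultaneously split in the Zariski topology. Condition {\bf(C)} reads
\[
\partial_\alpha F_i^j\subset F_i^{j-n_i}\qquad\text{for }\alpha=\sum n_i\alpha_i .
\]
The bundles studied by Kato \cite{Kato} are those that carry in addition a compatible action of $G$ on the right.
\end{ex}

For the application, let $G$ be adjoint, let $\theta$ be an involution of $G$, and put $H=G^\theta$. Let $X$ be the wonderful compactification of $G/H$, with base point $x$. Let $A$ be maximal among the tori on which $\theta$ acts by inversion.

\begin{thm}\label{thm:kostant}
For each $V\in\Rep(H)$, the bundle $G\times^HV$ has a unique extension $E_V\in\Vect^G(X)$ with the following two properties.
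\begin{itemize}
\item[(a)] For every cocharacter $\gamma$ of $A$ and every $w\in V$, the limit $\lim_{t\to0}\gamma(t)w$ exists in $E_V$.
\item[(b)] If $E'\in\Vect^G(X)$ is another extension with property (a), then the identity on $G/H$ extends to a morphism $E_V\to E'$.
\end{itemize}
The functor $V\mapsto E_V$ is exact.
\end{thm}

\begin{proof}
Uniqueness follows from (b). For existence we use the following facts from \cite{DCP}. Choose simple roots $\alpha_1,\dots,\alpha_n$ for the action of $A$ on $\g$. They form a basis of $\Ch(A)$. Let $U$ be the unipotent group with the positive roots. The closure of $Z=Ax$ contains an open subset $\Aff^n$, with coordinates $ax\mapsto\alpha_i(a)^2$. The product $U\times\Aff^n$ is open in $X$ and meets every orbit. The boundary divisors $D_i$ cut out the coordinate hyperplanes.

Thus $(U,A,Z)$ is a slice, and $k[U]$ is regular along each $D_i$. This is all that the proof of Proposition \ref{prop:norms} requires. We have $\Lambda=2\Ch(A)$, $W=V$, and $\ell_{D_i}(\sum_j n_j\alpha_j)=-n_i/2$. The grading of $W$ is the decomposition $V=\bigoplus V_\epsilon$ under $A\cap H$, where $\epsilon\in\{0,1\}^n$ stands for the class of $\chi_\epsilon=\sum\epsilon_i\alpha_i$.

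Let $\nu_i$ be the admissible norm that equals $\epsilon_i/2$ on $V_\epsilon\setminus0$. We check {\bf(C)}. If $\xi$ has positive weight, then $\delta_\xi=0$. Otherwise its weight is $-\sum n_j\alpha_j$ with all $n_j\geq0$, and we need $\nu_i(\delta_\xi w)\geq\nu_i(w)-n_i/2$. This holds for $n_i\geq1$ because $\nu_i$ takes only the values $0$ and $1/2$ on nonzero vectors. It holds for $n_i=0$ because $\delta_\xi$ then preserves $\epsilon_i$.

Let $E_V$ be the resulting reflexive sheaf. As $w$ runs through bases of the $V_\epsilon$, the sections $w[\chi_\epsilon]$ form a basis of $E_V$ on $U\times Z$ and along each $D_i$. They therefore form a basis on $U\times\Aff^n$. Hence $E_V$ is locally free, and the functor is exact.

For a homogeneous section and $a\in A$ we have
\begin{equation}\label{eq:limit}
a\cdot w=\chi(a)\,w[\chi](ax).
\end{equation}
If $\gamma$ is dominant, then $\gamma(t)x$ converges in $\Aff^n$ and $\chi_\epsilon(\gamma(t))$ is a nonnegative power of $t$. So the limit in (a) exists. Every cocharacter of $A$ is conjugate to a dominant one under the normalizer of $A$ in $H$, and (a) follows.

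Now let $E'$ satisfy (a), and let $\nu_i'$ be its norms. Define $\gamma_i$ by $\alpha_i(\gamma_i(t))=t$ and $\alpha_j(\gamma_i(t))=1$ for $j\neq i$. A homogeneous basis of the stalk of $E'$ at $D_i$ is a basis at the point $\lim\gamma_i(t)x$, since that point has dense $UA$-orbit in $D_i$. By \eqref{eq:limit}, $\gamma_i(t)w$ has a limit if and only if $\nu_i'(w)\geq0$. So $\nu_i'\geq0$. By admissibility, $\nu_i'$ takes values in $\epsilon_i/2+\Z$ on $V_\epsilon\setminus0$. Hence $\nu_i'\geq\nu_i$, which is (b).
\end{proof}

\begin{nex}
At an orbit that is not adapted, {\bf(K)} cannot be replaced by {\bf(K$'$)}. Let $\mathrm{SL}_2$ act on $X=\Aff^2$, with coordinates $x_1,x_2$. Let $Y$ be the origin, and let $E=k^2\otimes\OO$ with the standard action on $k^2$. The only member of $\mathcal D_Y$ is $\{x_2=0\}$. The homogeneous regular sections lie in the $k[x_2]$-span of $e_1$ and $x_1e_1+x_2e_2$, and the exterior product of these two sections vanishes along $\{x_2=0\}$. So {\bf(K$'$)} fails, although $E$ is free. The missing generator of the lattice at $v_Y$ is produced by the operators $\delta_\xi$.
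\end{nex}

\begin{footnotesize}
\begin{thebibliography}{DGKM}
\bibitem[AP]{AP} A.~Asok and J.~Parson, \emph{Equivariant sheaves on some spherical varieties}, arXiv preprint, 2009.
\bibitem[DCP]{DCP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983, 1--44.
\bibitem[DGKM]{DGKM} J.~Dasgupta, C.~Gangopadhyay, K.~Kaveh and C.~Manon, \emph{Equivariant vector bundles on complexity-one $T$-varieties and Bruhat--Tits buildings}, arXiv preprint, 2024.
\bibitem[IS]{IS} N.~Ilten and H.~S\"u\ss, \emph{Equivariant vector bundles on $T$-varieties}, Transform. Groups 20 (2015), 1043--1073.
\bibitem[Ka]{Kato} S.~Kato, \emph{Equivariant vector bundles on group completions}, J. Reine Angew. Math. 581 (2005), 71--116.
\bibitem[Kl]{Klyachko} A.~A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.
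\bibitem[Kn]{Knop} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.
\bibitem[LV]{LV} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983), 186--245.
\bibitem[Su]{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.
\bibitem[Th]{Thomason} R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. 65 (1987), 16--34.
\bibitem[Ti]{Timashev} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.
\end{thebibliography}
\end{footnotesize}
\end{document}
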